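# Double Hops in a Pinned Vortex Lattice: Sign and Exact Scaling Exponent of the Hall Resistivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The low temperature Hall effect of any finite number of interacting, periodically pinned vortices is derived from the Langevin equation with the Magnus force. Under explicit conditions on the energy landscape, the Hall activation energy is proved to be the least cost of a sequence of hops that encloses an area. The orientation of that sequence is the Hall sign. This determines the exponent in $|\rho_{yx}|\sim\rho_{xx}^{\nu}$ with no free parameter. For sinusoidal square pinning $\nu=1+\tan(\pi/4-\theta/2)$, where $\theta$ is the Hall angle of a free vortex, so every value between 1 and 2 occurs. A pinned lattice of repelling vortices is constructed that has the Hall anomaly and an exactly known exponent below 2. Its carrier is an interstitial.

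PACS: 74.60.Ge

In the mixed state of many superconductors the Hall resistivity changes sign. On cooling it vanishes as a power $\nu$ of the longitudinal resistivity, often with $\nu$ below 2 [1]. Ao [2] proposed that both facts follow from the Magnus force once pinning and vortex interactions are included. Treating a vacancy as a vortex of opposite vorticity, he found $\nu=(2a_v+b_v)/(a_v+b_v)$. The numbers $a_v,b_v$ were left open, and $\nu$ is still fitted in recent work on this model [3]. Vinokur *et al.* [4] argued that pinning leaves the Hall conductivity unchanged, so that $\nu=2$. Other values have come from glass scaling or from an added backflow force [5]. Sign changes due to pinning have been proposed on other grounds and seen in simulations [6]. The Langevin equation has been solved for one vortex in a washboard [7], and independent particles in random landscapes were studied recently [8]. We know of no derivation of the Hall activation energy from the equation of motion of interacting vortices.

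This letter gives such a derivation, with no expansion in the interaction, the pinning or the Hall angle. We state the general law, prove it, and evaluate it in two cases. That a hopping Hall effect needs a process enclosing an area is Holstein's idea [9]. The link between area and antisymmetric transport is also known in probability theory [10], and single-hop rates for dynamics of the present type are known rigorously [11]. What is new here is control of the Hall response, which is exponentially smaller than those rates.

We neglect the vortex mass. The equation of Ref. [2] is then

$$(\eta-\alpha J)\,\dot{\bf r}_j={\bf F}-\nabla_jU+{\bf f}_j ,\qquad j=1,\dots,N. \tag{1}$$

Here $J=\hat z\times$, $\eta$ is the viscosity, $\alpha>0$ the Magnus coefficient, ${\bf F}$ the force of the applied current, and ${\bf f}_j$ thermal noise. The energy $U(x)$, with $x=({\bf r}_1,\dots,{\bf r}_N)$, contains the pinning and the interaction, rounded at the core. It is smooth, has minimum 0, and is periodic in each ${\bf r}_j$ with the periods of the sample. In units with $k_B=\eta^2+\alpha^2=1$, the free mobility is

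$$M=a+bJ,\qquad a=\cos\theta,\quad b=\sin\theta,\quad 0<\theta<\pi/2 .$$

Let $X=\sum_j{\bf r}_j$, and write $\langle\dot X\rangle=\mu{\bf F}$ in linear response. Up to a constant factor, the direction-averaged $\rho_{xx}$ and the antisymmetric part $\rho_{yx}$ are

$$\mu_L=\tfrac12(\mu_{11}+\mu_{22}),\qquad \mu_H=\tfrac12(\mu_{21}-\mu_{12}).$$

Free vortices have $\mu_H=Nb$, so the anomaly means $\mu_H<0$. We let $T\to0$ at fixed $U$ and $\theta$.

Let $E>0$ be the infimum of the levels $e$ for which $X$ is unbounded on some component of $\{U<e\}\subset\mathbb R^{2N}$. We call the components of $\{U<E\}$ *wells*, and make two assumptions.

(A) For some $0<\Delta\le E$, every critical point with $|U-E|<\Delta$ is a nondegenerate saddle of index one at level $E$. We call these saddles *gates*.

(B) Every well that touches a gate is mapped onto itself by a symmetry ${\bf r}_j\to R\,{\bf r}_{\pi(j)}+{\bf t}_j$ of $U$. Here $\pi$ is a permutation and $R\ne1$ is a rotation preserving the period lattice.

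Nothing is assumed about critical points outside the window in (A). The symmetry in (B) rotates $X$ about a point, the *center* of the well. This point is unique, since it is the center of the smallest disc containing the values of $X$ on any lower sublevel set of the well. For other wells we use that disc, at level $E-\Delta/2$, to define the center.

In $\Omega=\{U<E+\Delta\}$ the flow $-\nabla U$ takes each point into a well or to a gate. The points that flow to gates form disjoint hypersurfaces, the *ridges*, which separate the basins of the wells. A path $\gamma$ in $\Omega$ from one well to another crosses a sequence of basins. Let $A(\gamma)$ be the signed area of the closed polygon through their centers. It does not change when $\gamma$ is deformed in $\Omega$ with its ends $\gamma_0,\gamma_1$ fixed. Define the cost

$$C(\gamma)=\tfrac12\,[\,U(\gamma_0)+U(\gamma_1)+\ell(\gamma)\,],\qquad 
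\ell(\gamma)=\frac1a\int_\gamma\big(|\nabla U|\,|dx|+b\,J\nabla U\cdot dx\big), \tag{2}$$

and the two energies

$$E_\pm=\inf\{C(\gamma):\ \pm A(\gamma)>0\}. \tag{3}$$

Our main result is the following. *Under (A) and (B), $E_\pm>E$ and*

$$\lim_{T\to0}T\ln\mu_L=-E,\qquad \limsup_{T\to0}T\ln|\mu_H|\le-\min(E_+,E_-,E+\Delta). \tag{4}$$

*If $E_\sigma<\min(E_{-\sigma},E+\Delta)$ for one sign $\sigma$, then at low temperature*

$${\rm sign}\,\mu_H=\sigma,\qquad \nu\equiv\lim_{T\to0}\frac{\ln|\rho_{yx}|}{\ln\rho_{xx}}=\frac{E_\sigma}{E}\in(1,2). \tag{5}$$

Suppose, for instance, that the wells are the positions of one vacancy. The centers move opposite to the vacancy, and this inversion preserves areas. In the regime of Eq. (5), a vacancy therefore gives the anomaly exactly when its cheapest area-enclosing route is clockwise.

We begin the proof with the meaning of Eq. (2). At ${\bf F}=0$ a path has the large deviation action $S=(4a)^{-1}\int|\dot x+M\nabla U|^2dt$. The best speed is $|\dot x|=|\nabla U|$, and it gives $U(\gamma_0)+S=C(\gamma)$. Since $\nabla U$ and $J\nabla U$ are orthogonal and of equal length,

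$$\ell\ge\int|dU|,\qquad \ell\ge\kappa\int|\nabla U||dx|,\qquad \kappa=\frac{1-b}{a}=\tan\Big(\frac\pi4-\frac\theta2\Big). \tag{6}$$

By the first inequality a subpath never costs more than the whole path, so $C\ge\max_\gamma U$. Also, a path that drops to level $e$ between two visits to $\{U\ge E\}$ costs at least $2E-e$. A path with $A\neq0$ meets two different ridges. It either meets one of them well above level $E$ or passes between the neighborhoods of two gates. Equation (6) then gives $E_\pm>E$.

Next we express the mobility through the equilibrium dynamics. Its generator is $L=aT\nabla^2-M\nabla U\cdot\nabla$. Its stationary density on the torus is $p=e^{-U/T}/Z$, with $Z=e^{o(1)/T}$. Put

$$\mathcal E(\phi,f)=\int p\,M\nabla\phi\cdot\nabla f,\qquad \|\nabla f\|^2=\int p\,|\nabla f|^2 .$$

Then $\mathcal E(f,f)=a\|\nabla f\|^2$ and $|\mathcal E(\phi,f)|\le\|\nabla\phi\|\,\|\nabla f\|$. For periodic $\phi$ we also have $T\mathcal E(\phi,f)=-\int p\,\phi Lf$.

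Because $\int p\,LX=0$, there is a function $h$ with $Lh=0$ and $h-X$ periodic. Under the drive, $X$ has the same mean velocity as $h$, namely the stationary average of $M\nabla({\bf F}\cdot X)\cdot\nabla h$. Hence

$$\mu_{ij}=\mathcal E(X_j,h_i)=\mathcal E(g_j,h_i) \tag{7}$$

for any $g$ with $g-X$ periodic.

We now lower $\Delta$ slightly, keeping $\Omega$ as it was, so that $E\pm\Delta$ are regular levels. The change can be arbitrarily small, so nothing is lost. Fix a small $\delta$, to be sent to zero at the end. The sign $\lesssim$ denotes an inequality valid at small $T$ up to a factor $e^{O(\delta)/T}$.

On $\{U\le E+\Delta\}$ let $g$ equal the center of the basin, except in thin disjoint collars of the ridges, contained in $\{U>E-\delta\}$. Across a collar $g$ moves smoothly along the segment between the two centers, as a function of the signed distance to the ridge. Above $E+\Delta$ we blend $g$ into $X$ with a cutoff in $U$. This $g$ transforms like $X$ under all the symmetries. Below $E+\Delta$ the gradients $\nabla g_1$ and $\nabla g_2$ are parallel.

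The first half of Eq. (4) follows at once. Equation (7) gives $2\mu_L=a\|\nabla h\|^2\le\|\nabla g\|^2/a\lesssim e^{-E/T}$. Conversely, $\{U<E+\delta\}$ contains a loop on the torus around which $X$, and hence $h$, changes by a nonzero period. Integrating over a fixed tube of translates of this loop gives $\|\nabla h\|^2\gtrsim e^{-E/T}$.

For the Hall part we study the motion in $D=\{|U-E|<\Delta\}$, stopped at its exit time $\tau$. Define

$$k(x)=\langle g(x_\tau)\rangle_x,\qquad \chi=k-g,\qquad u(x)=\langle\mathcal A\rangle_x,\qquad 
\mathcal A=\frac12\int_0^\tau[g(x_t)-g(x_0)]\times dg(x_t), \tag{8}$$

with $k=g$ outside $D$. For a trajectory with both ends below $E-\delta$, $\mathcal A$ is the polygon area $A$. Write $u=u_+-u_-+u_0$. Here $u_\pm\ge0$ are the contributions of exits at the lower boundary with $\pm\mathcal A>0$, and $u_0$ is that of exits at the upper boundary. We claim that in the layer $D_0=\{E-\Delta<U<E-\Delta+2\delta\}$

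$$|\chi|\lesssim e^{-\Delta/T},\qquad |u_0|\lesssim e^{-2\Delta/T},\qquad u_\pm\lesssim e^{-(E_\pm-E+\Delta)/T}. \tag{9}$$

An infinite $E_\pm$ is to be read as any fixed number.

Two standard facts are used [12]. First, over a fixed time and uniformly in the starting point, $\exp[-(\inf S+o(1))/T]$ bounds the probability of a closed set of paths from above, and that of an open set from below. Second, suppose the noiseless flow leaves a compact set from each of its points. Then for any $R_0$ there is a time $t_0$ such that staying in the set beyond $t_0$ has probability below $e^{-R_0/T}$.

From any point one can leave $D$ in bounded time with arbitrarily small action: follow the noiseless flow, and step past a gate if one is approached. By the lower bound and the Markov property, all moments of $\tau$ are at most $e^{o(1)/T}$, uniformly in $x$. Itô's formula and the Burkholder inequality give the same for $g(x_\tau)-g(x)$ and for $\mathcal A$. By Hölder's inequality it is therefore enough to bound the probabilities of the events that contribute to Eq. (9).

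These events are reaching level $E-\delta$, reaching level $E+\Delta$, and exiting below with $\pm\mathcal A>0$. On the universal cover of $\Omega$ the area is fixed by the end points, so each event consists in hitting a closed set. Its probability is bounded by the least action needed to reach that set, as we now check, although the trajectory may linger at gates.

Surround each gate on the cover by balls of small radii $r$ and $2r$. Call a piece of trajectory an *attempt* if it runs from an outer sphere, or from $x$, to the next inner ball, the target or $\partial D$. By the two standard facts, an attempt has a given destination with probability at most

$$e^{-(S_{\min}-O(r))/T}+e^{-R_0/T},$$

where $S_{\min}$ is the least action to that destination. Passing from an inner to an outer sphere takes at least a fixed time with probability at least $1/2$. So the mean number of attempts is at most $e^{o(1)/T}$, and the same bound holds for the whole passage from one gate to the next different gate, or to the target.

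By Eq. (6) each change of gate needs an action bounded away from zero. Up to an error that is negligible for large $R_0$, only finitely many sequences of gates therefore matter. Multiplying the bounds along each sequence and letting $r\to0$ gives the asserted bound. The three least actions are at least $\Delta$, $2\Delta$ and $E_\pm-E+\Delta$, up to $O(\delta)$. This proves Eq. (9).

If $E_\sigma<E+\Delta$ there is a matching lower bound. Take a path with $\sigma A>0$ and $C<E_\sigma+\delta<E+\Delta$. Cut it just before its first visit to $\{U\ge E\}$ and just after its last. By the remarks following Eq. (6), what remains lies in $D$. Prolong it forward along $-M\nabla U$ until it has left $D$. Prolong it backward along an orbit of $M^{\sf T}\nabla U$ to a point $y$ at level $E-\Delta+\delta$. Neither step changes the cost. All trajectories in a thin tube about this path have the same area, so

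$$u_\sigma(y)\gtrsim e^{-(E_\sigma-E+\Delta)/T}. \tag{10}$$

We show next that $k$ can replace $h$ in Eq. (7). When lengths are measured in units of $T$, the operator $TL$ is uniformly elliptic with bounded coefficients. The gradient estimate [13] then bounds $|\nabla f|$ by a constant times $T^{-1}\sup|f|+\sup|Lf|$. The suprema are taken over a distance $T$, and the estimate holds up to a boundary on which $f=0$. Thus $|\nabla k|\lesssim1$ everywhere, and $|\nabla k|\lesssim e^{-\Delta/T}$ for $U<E-\Delta+\delta$. Below $E-\Delta$ we have $\nabla k=0$.

Let $\psi_0(U)$ fall from 1 to 0 between $E-\Delta$ and $E-\Delta+\delta$. Let $\psi_1(U)$ rise from 0 to 1 between $E+\Delta-\delta$ and $E+\Delta$. Since $Lk=0$ in $D$, any periodic $\phi$ satisfies

$$\mathcal E(\phi,k)=\sum_{m=0,1}\int p\,M(\psi_m\nabla\phi+\phi\nabla\psi_m)\cdot\nabla k .$$

The plane vector $\int p\,M\nabla\psi_0\cdot\nabla k$, taken over one well on the torus, vanishes. For a well touching a gate it is invariant under the rotation in (B), and in any other well $k$ is constant. Flux conservation then makes the corresponding integral with $\psi_1$ vanish on each component of $\{U<E+\Delta\}$.

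We may therefore subtract from $\phi$ its mean $\bar\phi$ on each component of $\{U<e\}$, with $e=E-\Delta+\delta$ for $m=0$ and $e=E+\Delta$ for $m=1$. The ordinary Poincaré inequality gives

$$\int_{U<e}\big(|\phi-\bar\phi|^2+|\nabla\phi|^2\big)\,dx\lesssim e^{e/T}\|\nabla\phi\|^2 .$$

In the lower layer $p|\nabla k|\lesssim e^{-E/T}$, and in the upper layer $p|\nabla k|\lesssim e^{-(E+\Delta)/T}$. The term $\psi_1\nabla\phi$ is bounded directly by the Schwarz inequality. All terms give the same exponent:

$$|\mathcal E(\phi,k)|\le\varepsilon_T\|\nabla\phi\|,\qquad \varepsilon_T\lesssim e^{-(E+\Delta)/2T}. \tag{11}$$

Taking $\phi=h_i-k_i$ yields $\|\nabla(h_i-k_i)\|\le\varepsilon_T/a$. Let $k^*$ be defined like $k$ with the Magnus force reversed, so that Eq. (11) holds for $\mathcal E(k^*,\phi)$. Since $k^*-g$ vanishes outside $D$, we have $\mathcal E(g_j,k_i)=\mathcal E(k_j^*,k_i)$. Therefore

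$$|\mu_{ij}-\mathcal E(g_j,k_i)|=|\mathcal E(k^*_j,h_i-k_i)|\lesssim e^{-(E+\Delta)/T}. \tag{12}$$

The last step is an identity that turns the Hall mobility into a flux of area. By Eq. (8),

$$2u=\Big\langle\int_0^\tau g\times Lg\,dt\Big\rangle_x-g\times k .$$

Applying $L$ in $D$ gives $2Lu=\chi\times Lg-2aT\sum_m\partial_mg\times\partial_m\chi$. We integrate this against $p$, using $\chi=u=0$ on $\partial D$ and $2a\int p\nabla g_i\cdot\nabla\chi_j=\mathcal E(g_i,\chi_j)+\mathcal E(\chi_j,g_i)$. With $n$ the normal pointing into $D$, the result is

$$\tfrac12[\mathcal E(g_1,\chi_2)-\mathcal E(g_2,\chi_1)]=-\frac1T\int_Dp\,Lu=a\oint_{\partial D}p\,\partial_nu . \tag{13}$$

The rest of the antisymmetric part of $\mathcal E(g_j,k_i)$ is $b\int p\,J\nabla g_1\cdot\nabla g_2$, whose integrand vanishes below $E+\Delta$. This term, the upper boundary in Eq. (13), and the flux of $u_0$ are all $\lesssim e^{-(E+\Delta)/T}$. Hence

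$$|\mu_H-\Gamma_++\Gamma_-|\lesssim e^{-(E+\Delta)/T},\qquad \Gamma_\pm=a\oint_{U=E-\Delta}p\,\partial_nu_\pm . \tag{14}$$

In $D_0$, where $g$ is locally constant, the functions $u_\pm$ are nonnegative solutions of $Lu_\pm=0$ that vanish on the lower boundary. So $\partial_nu_\pm\ge0$, and Eq. (9) with the gradient estimate gives $\Gamma_\pm\lesssim e^{-E_\pm/T}$.

Now join the point $y$ of Eq. (10) to the boundary by $O(\delta/T)$ balls of radius $T$. Harnack's inequality loses a constant factor per ball. The Hopf barrier [13] then gives $\partial_nu_\sigma\gtrsim u_\sigma(y)$ on a boundary patch of size $T$. Thus $\Gamma_\sigma\gtrsim e^{-E_\sigma/T}$. Inserting these bounds in Eq. (14) and letting $\delta\to0$ proves Eqs. (4) and (5).

We turn to cases in which Eq. (3) can be solved. The first is one vortex, or any number of independent ones, in the potential

$$V(x,y)=E+\tfrac w2(\cos x+\cos y),\qquad E=w, \tag{15}$$

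where $x,y$ now denote plane coordinates. Conditions (A) and (B) hold for one vortex with $\Delta=w$. The square $Q=[-\pi,\pi]^2$ has a hill in the middle, wells at its corners, and gates at the midpoints of its edges. The gates are joined by four straight separatrices on which $V=E$. Along each of them $\int|\nabla V||d{\bf r}|=2w$.

Consider a path that crosses one gate, follows a separatrix in the direction $-J\nabla V$, and crosses the next gate. This *double hop* visits three corners of $Q$ counterclockwise and costs $E+\kappa w$. We show that every path with $A\ne0$ costs at least as much, and that a path of nearly this cost has the polygon of such a double hop.

The function $f=\frac w2(\cos x-\cos y)$ satisfies $|\nabla f|=|\nabla V|$. The ridges are of two kinds, horizontal and vertical, and on them

$$f\le-w+(V-E)\quad\text{and}\quad f\ge w-(V-E), \tag{16}$$

respectively. A path with $A\neq0$ contains points $P,P'$ on ridges of both kinds. Put $s=V(P)+V(P')-2E\ge0$. For the part of the path between these points put

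$$I=\int|\nabla V||d{\bf r}|,\qquad K=\int(1-\cos\varphi)\,|\nabla V||d{\bf r}|,$$

where $\varphi$ is the angle between $d{\bf r}$ and $-J\nabla V$. Then $\ell=\kappa I+bK/a$, and Eq. (16) gives $I\ge2w-s$. Consequently

$$C\ge E+\kappa w+\frac{1-\kappa}2\,s+\frac\kappa2\,(I-2w+s)+\frac b{2a}K , \tag{17}$$

in which the last three terms are nonnegative.

If $C\le E+\kappa w+\epsilon$, then $s$, $K$ and $I-2w$ are $O(\epsilon)$ for every such pair of points. So the path meets ridges only near gates. It changes gate only once, since a second change would add a fixed amount to $\ell$. Between the two gates $\int|dV|\le\sqrt{2IK}=O(\sqrt\epsilon)$, so the path stays close to one separatrix. It must run in the direction $-J\nabla V$, because the other direction gives $K\approx4w$. Its polygon is thus that of the counterclockwise double hop.

For the potential (15) this polygon has positive area. Hence $E_+=E+\kappa w<\min(E_-,2E)$, the Hall sign is normal, and

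$$\nu=1+\frac{1-\sin\theta}{\cos\theta}. \tag{18}$$

The exponent falls continuously from 2 to 1 as the Magnus force grows. The Hall conductivity, proportional to $\mu_H/(\mu_L^2+\mu_H^2)$, diverges as $\exp[(1-\kappa+o(1))w/T]$. So the pinning independence argued for random disorder in Ref. [4] fails for this periodic potential at every $0<\theta<\pi/2$.

The second case has the anomaly. For each $\theta$ we construct a smooth periodic pinning potential $V$ and a smooth radial repulsion $W$ of finite range. For $N=2n^2+1$ identical vortices on $n\times n$ cells, with any $n\ge2$, they give

$$\mu_H<0\ \text{ at low }T,\qquad \nu=1+\kappa\,w/E . \tag{19}$$

The idea is that two channels can cross without mixing if a vortex is pinned at the crossing. This plays the part that interlinked rings play in three-dimensional Hall composites [14].

Place a *junction*, a copy of $Q$ with its corners pointing north, east, south and west, at each site of a square lattice of large spacing. Join vertical neighbors by straight channels. The channel from a junction to its eastern neighbor leaves by the *west* corner, loops around the north side, and runs to the midpoint of the bond. From there it continues by half-turn symmetry, so it enters the neighbor by its *east* corner. There are two crossings per cell, which we make perpendicular. All choices below respect the half turns about the bond midpoints.

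Take $W=\lambda W_0$, with $W_0$ nonincreasing and positive exactly at distances below 1. Within distance 3 of a crossing, with the channels as axes, take

$$V=v(r)+\lambda x^2y^2 .$$

Here $v$ is a smooth approximation to $-B\max(1-r,0)$, with $B=20$. It has a nondegenerate minimum $v(0)=-B$, has $v'>0$ on $(0,1)$, and vanishes for $r\ge1$. Outside the unit discs of the crossings, $V\ge0$. Between crossings and junctions the channels are narrow valleys with floor 0, walls higher than 3, and no critical values in between. Everywhere away from the channels and junctions, $V>3$. For now we count $U$ from $-2n^2B$, the energy with one vortex at each crossing.

In the limit of large $\lambda$ and conical $v$, the vortices near a crossing are hard discs on the axes. Three facts hold in that limit.

(i) Any $m\ge2$ vortices in one unit disc have $r_i+r_j\ge1$, so their energy is at least $-mB/2$.

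(ii) An arriving vortex can push the pinned one straight ahead and take its place. During this move $r_1+r_2=1$, so the energy is constant.

(iii) Of two vortices at a crossing, the farther one lies in a definite channel. This channel can change only when $r_1=r_2\ge1/\sqrt2$, which costs at least $(\sqrt2-1)B>8$.

By compactness these statements hold with an energy error below $1/10$ for suitable fixed $v$ and $\lambda$. In (i) this is uniform in $m$, because the repulsion grows as $m^2$.

Suppose that $j$ crossings are not singly occupied and $q$ vortices lie outside the unit discs. Summing (i) over the crossings gives $U\ge(j+q-1)B/2-j/10$. Below level 3, therefore, every crossing is occupied and there is exactly one extra vortex. By (ii) this interstitial travels along a whole channel below level $1/2$. By (iii) it can change channel only at a junction.

By Sard's theorem we can choose $E_0\in(1,2)$ and a small $w$ such that the two-vortex energy at a crossing has no critical value within $w$ of $E_0$. Choose $\Delta$ between $\kappa w$ and $w$. On each junction let $V$ be given by Eq. (15) with $E_0$ in place of $E$. Behind the edges of $Q$ let $V$ rise to the walls. From each corner let a valley with floor below $E_0-\Delta$ lead down to the channel, adding no critical point in the window. Make its banks steep enough that leaving the neighborhood of the junction within the window takes $\int|\nabla V||d{\bf r}|>2w/\kappa$.

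Now (A) holds, with $E=E_0-\min U$. The wells touching gates correspond to the channels. The configuration with the interstitial at the midpoint of a channel is fixed, after relabeling, by the half turn about that point, which gives (B). A push as in (ii) changes $X$ as if the interstitial had passed straight through. So along any path the centers of the wells are the midpoints of the channels, up to a common shift.

Between its first and last ridge, a path of cost below $E+\Delta$ keeps the interstitial near one junction. There it interacts with no other vortex. The energy and the action are then sums over the vortices, and the pinned ones are best left at rest. This is the one-vortex problem on $Q$. In the part of the window behind each edge of $Q$, extend $f$ continuously as $\mp(V-E_0+w)$. Then $|\nabla f|=|\nabla V|$ and Eq. (16) still hold, and so does the argument based on Eq. (17).

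The cheapest process is again the counterclockwise double hop. But the east, north and west corners now belong to wells centered to the west, north and east, so its polygon is clockwise. Hence $E_-=E+\kappa w<\min(E_+,E+\Delta)$, and Eq. (5) gives Eq. (19).

We add two remarks.

1. In Ref. [2] the Hall sign of a defect is fixed by its vorticity, and interstitials always have the normal sign. Equation (19) shows that this rule does not follow from Eq. (1). For vacancies and interstitials alike, it is replaced by the comparison of $E_+$ with $E_-$.

2. The limit $T\to0$ is taken at fixed $N$, and (B) excludes generic random pinning. If $E_+=E_-$, or if both are at least $E+\Delta$, we obtain only Eq. (4). For a vacancy with the London interaction, Eq. (3) is a deterministic minimization that we have not carried out.

In summary, for the landscapes covered by Eq. (5), $\rho_{xx}$ is governed by the cheapest hop and $\rho_{yx}$ by the cheapest sequence of hops that encloses an area. The orientation of that sequence gives the Hall sign, and the ratio of the two costs gives $\nu$. The Magnus force alone thus yields every exponent in $1<\nu<2$. With vortex repulsion it can also yield the Hall anomaly together with an exponent below 2.
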